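\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\I}{{\mathcal I}}
\newcommand{\R}{{\mathcal R}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\NS}{{\mathrm{NS}}}
\newcommand{\bd}{[\kappa]^{<\kappa}}
\newcommand{\res}{{|}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}


\begin{document}

\title{Small embeddings and higher indescribability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Brent Cody and Peter Holy that extends James Baumgartner's theorem on subtle sets to higher indescribability and to the transfinite ineffability hierarchy. The same tools yield their theorem on generating ideals from pre-operators and indescribability ideals.
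\end{abstract}

\maketitle

\section{Introduction}\label{section_introduction}

Baumgartner \cite[Theorem 4.1]{Bau75} showed that every list on a subtle set has, below many $\alpha$, a homogeneous set that is $\Pi^1_n$-indescribable in $\alpha$ for all $n<\omega$. Bagaria \cite{Bag19} and Cody \cite{Cod24} later defined the $\Pi^1_\xi$-indescribability of $\alpha$ for $\xi<\alpha$ and for $\xi<\alpha^+$ respectively. Cody and Holy extended Baumgartner's theorem to all $\xi<\alpha^+$ \cite[Theorem 3.4]{CH23}, and then to transfinite iterates of the ineffability operator $\I$ of \cite{Bau77} \cite[Theorem 3.8]{CH23}. The latter result is our main theorem, Theorem \ref{theorem_main}.

The only earlier proof that we know of is the one in \cite{CH23}. It develops a recursive coding of infinitary formulas by sets of ordinals, and uses generic ultrapowers to compare these codes with restrictions of formulas on a club. It then invokes Baumgartner's theorem to obtain a stationary homogeneous set, which meets that club. The subsequent induction has separate successor and limit steps, which rest on the normality of the ideals $\I(I)$ and on coherence properties of canonical functions.

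We need none of this. Rather than a code for a formula, we put into our list the elementary diagram of a model that contains the formula and the bijections that govern its restrictions. Any \emph{two} entries that cohere then give an elementary embedding, whose inverse is exactly the operation of restriction. So there is no club to be met, and the definition of subtlety suffices. For the induction, we keep the idea from \cite{CH23} of homogenizing counterexample lists. We homogenize an index for the level of the counterexample along with them, and obtain a single step that covers successors and limits, without normality.

The ingredients have precedents. Diagrams are coded into a list on a subtle cardinal by D\v zamonja and Hamkins \cite[Theorem 3]{DH06}, in order to find strongly unfoldable cardinals. Our small embeddings are a variant of those of Holy, L\"ucke and Njegomir \cite{HLN19}. Lemma \ref{lemma_restriction} is the counterpart for such embeddings of a computation made for ultrapowers in \cite{Cod24} and \cite[Lemma 2.8]{CH23}. Collapses of Skolem hulls are also used to study higher indescribability in $L$ in \cite{BC26} and \cite{Fer26}, both of which quote the result on subtle cardinals from \cite{CH23}.

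In Section \ref{section_embeddings}, we recall higher indescribability and prove two lemmas on small embeddings. In Section \ref{section_main}, we deduce the main theorem. Sections \ref{section_homogeneity} and \ref{section_generating} are not needed for it. They treat the other principal result of Cody and Holy, their theorem on generating ideals \cite[Theorem 9.4]{CH23}. There we follow the outline of their argument, but dispense with generic ultrapowers, with the normality of the indescribability ideals (which is proved in \cite{Cod24} by means of universal formulas), and with the appeals to earlier special cases.

Throughout, $\kappa$ is regular and uncountable. Ideals contain all bounded sets and may be trivial, $I^+$ is the complement of $I$, and $I^*$ is its dual filter. For $S\subseteq\kappa$, an \emph{$S$-list} is a sequence $\vec a=\langle a_\alpha\mid\alpha\in S\rangle$ with $a_\alpha\subseteq\alpha$. A set $H\subseteq S$ is \emph{homogeneous} for $\vec a$ if $a_\alpha=a_\beta\cap\alpha$ for all $\alpha<\beta$ in $H$. The set $S$ is \emph{subtle} if every $S$-list has a two-element homogeneous set within every club. The \emph{ineffability operator} is given by
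\[S\in\I(I)^+\iff\text{every $S$-list has a homogeneous set in }I^+.\]
For any operator $\O$, we let $\O^0(I)=I$ and $\O^{\gamma+1}(I)=\O(\O^\gamma(I))$, and take unions at limits.\footnote{The families $\I^\gamma(K)$ make sense, increase with $\gamma$, and are closed under subsets whenever $K$ is closed under subsets. We therefore never need to know that $\Pi^1_\xi(\alpha)$ is an ideal.} The following is classical, see \cite{Bau75}.

\begin{fact}\label{fact_basic}
If $I$ is an ideal on $\kappa$, then $\I(I)$ is an ideal containing $I\cup\NS_\kappa$. Hence every set in $\I(I)^+$ is subtle. If $\kappa$ has a subtle subset, then $\kappa$ is inaccessible.
\end{fact}

\begin{proof}
Clearly $I\subseteq\I(I)$. If two lists with disjoint domains have no homogeneous set in $I^+$, then neither does their union. If $C$ is club, then the list given by $a_\alpha=\{\sup(C\cap\alpha)\}$ for nonzero $\alpha\notin C$ has only bounded homogeneous sets. Finally, if $\lambda<\kappa\le2^\lambda$, then listing distinct subsets of $\lambda$ on $\kappa\setminus\lambda$ refutes subtlety.
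\end{proof}

\section{Higher indescribability and small embeddings}\label{section_embeddings}

\subsection{Formulas and their restrictions}

We recall the definitions from \cite[Section 2]{CH23}. For each infinite cardinal $\beta\le\kappa$, fix bijections $b_{\beta,\xi}\colon\beta\to\xi$ for $\beta\le\xi<\beta^+$. For $\alpha<\beta$, let
\[F^\beta_\xi(\alpha)=\begin{cases}\xi&\text{if }\xi<\beta,\\ b_{\beta,\xi}[\alpha]&\text{if }\beta\le\xi<\beta^+,\end{cases}\qquad\text{and}\qquad f^\beta_\xi(\alpha)=\ot(F^\beta_\xi(\alpha)).\]

Let $\beta$ be inaccessible. Formulas \emph{over $V_\beta$} may have elements of $V_\beta$ as first order parameters, finitely many subsets of $V_\beta$ as second order parameters, and finitely many free second order variables. The $\Pi^1_0$- and $\Sigma^1_0$-formulas are the first order ones. A $\Pi^1_{\xi+1}$-formula has the form $\forall\vec X\,\psi$, where $\psi$ is $\Sigma^1_\xi$. For limit $\xi$, a $\Pi^1_\xi$-formula has the form $\bigwedge_{\zeta<\xi}\varphi_\zeta$, where $\varphi_\zeta$ is $\Pi^1_\zeta$. The $\Sigma^1_\xi$-formulas are defined dually. We regard a formula as a set, built from its immediate subformulas and labelled with its \emph{complexity} $\xi$. We only consider $\xi<\beta^+$, so formulas belong to $H(\beta^+)$.

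\begin{definition}
Let $\varphi$ be a formula over $V_\beta$ of complexity $\xi$, and let $\alpha<\beta$ be regular. The \emph{restriction} $\varphi\res^\beta_\alpha$ is obtained as follows.
\begin{itemize}
\item If $\xi<\beta$, replace each second order parameter $A$ by $A\cap V_\alpha$. This is defined if $\xi<\alpha$ and all first order parameters lie in $V_\alpha$.
\item If $\xi\ge\beta$ is a successor, keep the leading block of quantifiers and restrict the rest, if that restriction is defined.
\item If $\xi\ge\beta$ is a limit, keep the conjuncts or disjuncts with index in $F^\beta_\xi(\alpha)$, restrict them, and index them by $f^\beta_\xi(\alpha)$ in increasing order. This is defined if the term with new index $\iota$ is always a formula over $V_\alpha$ of complexity $\iota$.
\end{itemize}
A sentence $\varphi$ \emph{reflects to} $\alpha$ if $\varphi\res^\beta_\alpha$ is defined and true in $V_\alpha$.
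\end{definition}

For $0<\xi<\beta^+$, we put $X\subseteq\beta$ into $\Pi^1_\xi(\beta)$ if some $\Pi^1_\xi$-sentence that is true in $V_\beta$ reflects to no element of $X$. The sets in $\Pi^1_\xi(\beta)^+$ are called \emph{$\Pi^1_\xi$-indescribable}. We let $\Pi^1_{-1}(\beta)=[\beta]^{<\beta}$ and $\Pi^1_0(\beta)=\NS_\beta$. Note that also for $X\in\NS_\beta$, some true sentence reflects to no element of $X$, namely that a given club disjoint from $X$ is unbounded.

\subsection{Two lemmas on small embeddings}

Let $\HH_\beta$ be the expansion of $\langle H(\beta^+),\in\rangle$ by a predicate for the map $\xi\mapsto b_{\beta,\xi}$.

\begin{definition}
Let $\alpha<\beta\le\kappa$ be inaccessible. A \emph{small embedding from $\alpha$ to $\beta$} is an elementary embedding $j\colon M\to\HH_\beta$ of a transitive structure $M\supseteq V_\alpha\cup\{\alpha\}$ such that $j$ fixes $V_\alpha$ pointwise and $j(\alpha)=\beta$.
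\end{definition}

Such an embedding satisfies $j(A)\cap V_\alpha=A$ for all $A\subseteq V_\alpha$ in $M$.

\begin{lemma}\label{lemma_restriction}
Let $j$ be a small embedding from $\alpha$ to $\beta$.
\begin{enumerate}
\item If $\xi=j(\bar\xi)$ is an ordinal, then $F^\beta_\xi(\alpha)=j[\bar\xi]$, and so $f^\beta_\xi(\alpha)=\bar\xi$.
\item If $\varphi=j(\bar\varphi)$ is a formula over $V_\beta$, then $\varphi\res^\beta_\alpha$ is defined and equals $\bar\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\xi<\beta$, then $\xi=\bar\xi<\alpha$. Otherwise, $b_{\beta,\xi}=j(\bar b)$ for some bijection $\bar b\colon\alpha\to\bar\xi$, and $b_{\beta,\xi}(\nu)=j(\bar b(\nu))$ for all $\nu<\alpha$.

(2) We use induction on the complexity $\xi=j(\bar\xi)$ of $\varphi$. By elementarity, $\bar\varphi$ is a formula over $V_\alpha$ of complexity $\bar\xi$. If $\xi<\beta$, then $\xi<\alpha$, and $j$ fixes all indices and all first order parameters of $\bar\varphi$. It merely replaces each second order parameter $A$ by $j(A)$, and restriction undoes this. The successor case holds since $j$ fixes the leading quantifiers. If $\xi\ge\beta$ is a limit, then $j$ sends the term of $\bar\varphi$ with index $\iota$ to the term of $\varphi$ with index $j(\iota)$. Inductively, the former is the restriction of the latter, and by (1), $\iota\mapsto j(\iota)$ is the increasing enumeration of $F^\beta_\xi(\alpha)$.
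\end{proof}

\begin{lemma}\label{lemma_coherence}
Let $S\subseteq\kappa$, and let $p_\alpha\in H(\alpha^+)$ for each inaccessible $\alpha\in S$. Write $\alpha\lhd\beta$ if $\alpha<\beta$ are inaccessible elements of $S$ and some small embedding from $\alpha$ to $\beta$ maps $p_\alpha$ to $p_\beta$.
\begin{enumerate}
\item If $S$ is subtle, then there are $\alpha\lhd\beta$.
\item If $I$ is an ideal and $S\in\I(I)^+$, then there is $H\subseteq S$ in $I^+$ such that $\alpha\lhd\beta$ for all $\alpha<\beta$ in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fact \ref{fact_basic}, there is a bijection $h\colon V_\kappa\to\kappa$, and we may intersect $S$ with the club of uncountable cardinals $\alpha$ for which $h[V_\alpha]=\alpha$. These are strong limits. Let $p_\alpha=\emptyset$ for singular $\alpha$. For $\alpha\in S$, pick a transitive $M_\alpha\prec\HH_\alpha$ of size $\alpha$ with $V_\alpha\cup\{\alpha,p_\alpha\}\subseteq M_\alpha$, and a surjection $e_\alpha\colon V_\alpha\to M_\alpha$ such that $e_\alpha(0)=\langle\alpha,p_\alpha\rangle$ and $e_\alpha(\langle0,x\rangle)=x$ for all $x\in V_\alpha$. Consider the elementary diagram
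\[D_\alpha=\{\langle\ulcorner\chi\urcorner,x_1,\ldots,x_n\rangle\in V_\alpha\mid M_\alpha\models\chi(e_\alpha(x_1),\ldots,e_\alpha(x_n))\}.\]
It suffices to show that $\alpha\lhd\beta$ whenever $\alpha<\beta$ form a homogeneous set for the list $\langle h[D_\alpha]\mid\alpha\in S\rangle$, that is, whenever $D_\alpha=D_\beta\cap V_\alpha$.

In this case, $j(e_\alpha(x))=e_\beta(x)$ defines an elementary embedding $j\colon M_\alpha\to\HH_\beta$, which fixes $V_\alpha$ pointwise and maps $\langle\alpha,p_\alpha\rangle$ to $\langle\beta,p_\beta\rangle$. If $\alpha$ were singular, then $M_\alpha$ would contain a cofinal map $s\colon\nu\to\alpha$ with $\nu<\alpha$, and $j(s)=s$ would be cofinal in $\beta$. So $\alpha$ is regular, and by elementarity, so is $\beta$. Thus both are inaccessible.
\end{proof}

\section{Extensions of Baumgartner's theorem}\label{section_main}

Given an $S$-list $\vec a$ and $\alpha\in S$, let
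\[S(\vec a,\alpha)=\{\beta\in S\cap\alpha\mid a_\beta=a_\alpha\cap\beta\}.\]
This is the largest $X\subseteq S\cap\alpha$ for which $X\cup\{\alpha\}$ is homogeneous for $\vec a$.

\subsection{Subtle sets}

\begin{theorem}[{Cody and Holy \cite[Theorem 3.4]{CH23}}]\label{theorem_subtle}
Let $\vec a$ be an $S$-list, where $S\subseteq\kappa$. Let $A$ consist of the inaccessible $\alpha\in S$ for which there is $X\subseteq S\cap\alpha$ such that $X\cup\{\alpha\}$ is homogeneous for $\vec a$ and $X\in\Pi^1_\xi(\alpha)^+$ for all $\xi<\alpha^+$. Then $S\setminus A$ is not subtle.
\end{theorem}

\begin{proof}
For each inaccessible $\alpha\in S\setminus A$, pick a sentence $\varphi_\alpha$ that is true in $V_\alpha$ and reflects to no element of $S(\vec a,\alpha)$. If $S\setminus A$ is subtle, then Lemma \ref{lemma_coherence} gives $\alpha<\beta$ in $S\setminus A$ and a small embedding that maps $\langle a_\alpha,\varphi_\alpha\rangle$ to $\langle a_\beta,\varphi_\beta\rangle$. Then $a_\alpha=a_\beta\cap\alpha$, and $\varphi_\beta\res^\beta_\alpha=\varphi_\alpha$ by Lemma \ref{lemma_restriction}. So $\varphi_\beta$ reflects to $\alpha\in S(\vec a,\beta)$, a contradiction.
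\end{proof}

\subsection{The ineffability hierarchy}

\begin{theorem}[{Cody and Holy \cite[Theorem 3.8]{CH23}}]\label{theorem_main}
Let $\gamma<\kappa^+$, and let $\vec a$ be an $S$-list, where $S\subseteq\kappa$. Let $A$ consist of the inaccessible $\alpha\in S$ for which there is $X\subseteq S\cap\alpha$ such that $X\cup\{\alpha\}$ is homogeneous for $\vec a$ and
\[X\in\I^{f^\kappa_\gamma(\alpha)}(\Pi^1_\xi(\alpha))^+\quad\text{for all }\xi<\alpha^+.\]
Then $S\setminus A\in\I^{\gamma+1}(\bd)$.
\end{theorem}

\begin{proof}
For $\gamma=0$, this follows from Theorem \ref{theorem_subtle} and Fact \ref{fact_basic}. Otherwise, fix a surjection $b\colon\kappa\to\gamma$ with $b[\alpha]=F^\kappa_\gamma(\alpha)$ for all sufficiently large $\alpha$. For $\delta\le\gamma$, let $g_\delta(\alpha)=\ot(b[\alpha]\cap\delta)$. Call $T\subseteq\kappa$ \emph{$\delta$-thin} if there is a $T$-list $\vec t$ such that
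\[T(\vec t,\alpha)\in\bigcup_{\xi<\alpha^+}\I^{g_\delta(\alpha)}(\Pi^1_\xi(\alpha))\quad\text{for all inaccessible }\alpha\in T.\]
This property passes to subsets of $T$, and $\vec a$ witnesses that $S\setminus A$ is $\gamma$-thin once a bounded set is removed. It thus suffices to show, by induction on $\delta\le\gamma$, that every $\delta$-thin set lies in $\I^{\delta+1}(\bd)$. For $\delta=0$, this is the case already treated.

Let $\delta>0$, and suppose that $\vec t$ witnesses that $T\in\I^{\delta+1}(\bd)^+$ is $\delta$-thin. Removing a bounded set, we may assume that $g_\delta>0$ on $T$. Let $\alpha\in T$ be inaccessible. Whether $g_\delta(\alpha)$ is a successor or a limit, there are $\xi_\alpha<\alpha^+$ and $\mu_\alpha<g_\delta(\alpha)$ with $T(\vec t,\alpha)\in\I^{\mu_\alpha+1}(\Pi^1_{\xi_\alpha}(\alpha))$. So there is an $\alpha$-list $\vec c^{\,\alpha}$ such that
\begin{equation}\label{equation_witness}
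\text{every subset of $T(\vec t,\alpha)$ homogeneous for $\vec c^{\,\alpha}$ lies in }\I^{\mu_\alpha}(\Pi^1_{\xi_\alpha}(\alpha)).
\end{equation}
Pick $\nu_\alpha<\alpha$ such that $b(\nu_\alpha)$ is the element of $b[\alpha]\cap\delta$ in position $\mu_\alpha$. Then $\mu_\alpha=g_{b(\nu_\alpha)}(\alpha)$.

Apply Lemma \ref{lemma_coherence} to $p_\alpha=\langle t_\alpha,\nu_\alpha,\vec c^{\,\alpha}\rangle$. This yields a set $H\subseteq T$ of inaccessibles, with $H\in\I^\delta(\bd)^+$, such that for all $\alpha<\beta$ in $H$,
\[t_\alpha=t_\beta\cap\alpha,\qquad\nu_\alpha=\nu_\beta\qquad\text{and}\qquad\vec c^{\,\alpha}=\vec c^{\,\beta}\upharpoonright\alpha.\]
Let $\varepsilon<\delta$ be the common value of $b(\nu_\alpha)$ for $\alpha\in H$, and let $\vec c$ be the restriction to $H$ of the $\kappa$-list $\bigcup_{\alpha\in H}\vec c^{\,\alpha}$. For $\alpha\in H$, the set $H(\vec c,\alpha)$ is homogeneous for $\vec c^{\,\alpha}$ and is contained in $H\cap\alpha\subseteq T(\vec t,\alpha)$. By \eqref{equation_witness}, it lies in $\I^{g_\varepsilon(\alpha)}(\Pi^1_{\xi_\alpha}(\alpha))$. So $H$ is $\varepsilon$-thin. Inductively, $H\in\I^{\varepsilon+1}(\bd)\subseteq\I^\delta(\bd)$, a contradiction.
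\end{proof}

Taking $S=\kappa$, we obtain \cite[Corollary 3.9]{CH23}.

\begin{corollary}
If $\gamma<\kappa^+$ and $\kappa\in\I^{\gamma+1}(\bd)^+$, then
\[\{\alpha<\kappa\mid\forall\xi<\alpha^+\ \alpha\in\I^{f^\kappa_\gamma(\alpha)}(\Pi^1_\xi(\alpha))^+\}\in\I^{\gamma+1}(\bd)^*.\]
\end{corollary}

\section{Reflection from homogeneous sets}\label{section_homogeneity}

From now on, $\kappa$ is inaccessible, and \emph{almost all} $\alpha$ means all regular $\alpha$ in some club of uncountable strong limit cardinals below $\kappa$. We write $\varphi\res_\alpha$ for $\varphi\res^\kappa_\alpha$, and let $\Pi^1_{<\eta}(\kappa)=\bigcup_{-1\le\zeta<\eta}\Pi^1_\zeta(\kappa)$. Directly from its definition, restriction commutes with negation, and $\varphi(A)\res_\alpha=\varphi\res_\alpha(A\cap V_\alpha)$.

\begin{observation}\label{observation_hulls}
If $q\in H(\kappa^+)$, then for almost all $\alpha$, there is a small embedding $j$ from $\alpha$ to $\kappa$ with $q\in\ran j$.
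\end{observation}

\begin{proof}
For club many $\alpha$, the Skolem hull of $V_\alpha\cup\{\kappa,q\}$ in $\HH_\kappa$ meets $V_\kappa$ in $V_\alpha$. Let $j$ invert its transitive collapse.
\end{proof}

By Lemma \ref{lemma_restriction}, it follows that $\varphi\res_\alpha$ is defined for almost all $\alpha$, and that a true first order sentence reflects to almost all $\alpha$. The argument for the next lemma goes back to Baumgartner \cite[Lemma 7.1]{Bau75}. Transfinite versions appear in \cite{Cod20} and \cite[Lemma 4.1]{CH23}.

\begin{lemma}\label{lemma_reflection}
Let $\eta<\kappa^+$, let $J\supseteq\Pi^1_{<\eta}(\kappa)$ be an ideal, and let $S\in\I(J)^+$. If $\zeta\le\eta+1$, then every true $\Pi^1_\zeta$-sentence $\varphi$ over $V_\kappa$ reflects to an element of $S$. Hence $\Pi^1_{<\eta+2}(\kappa)\subseteq\I(J)$.
\end{lemma}

\begin{proof}
By our assumption on $J$,
\begin{itemize}
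\item[$(*)$] if $H\in J^+$ consists of inaccessibles and $0\le\iota<\eta$, then every true $\Pi^1_\iota$-sentence reflects to unboundedly many elements of $H$.
\end{itemize}
Suppose that $\varphi$ reflects to no element of $S$. Adding a dummy quantifier if necessary, assume that $\zeta>0$. Intersecting $S$ with a club, assume that $\varphi\res_\alpha$ is defined, and therefore false, for all inaccessible $\alpha\in S$.

If $\zeta$ is a limit, pick for each such $\alpha$ an index $\iota\in F^\kappa_\zeta(\alpha)$ of a conjunct whose restriction is false. Let $p_\alpha<\alpha$ be $\iota$ if $\zeta<\kappa$, and $b_{\kappa,\zeta}^{-1}(\iota)$ otherwise. By Lemma \ref{lemma_coherence}, $p_\alpha$ is constant on a set of inaccessibles in $J^+$. As $\zeta\le\eta$, this contradicts $(*)$.

Otherwise, $\varphi=\forall\vec X\,\psi$, where $\psi$ is $\Sigma^1_\varepsilon$ and $\varepsilon\le\eta$. Let $p_\alpha$ consist of a counterexample $\vec A_\alpha$ to $\varphi\res_\alpha$ and of the second order parameters of $\varphi\res_\alpha$. Take $H\in J^+$ from Lemma \ref{lemma_coherence}, and let $\vec A$ be the coordinatewise union of the $\vec A_\alpha$ for $\alpha\in H$. Then $\psi(\vec A)$ is true, while its restriction to each $\alpha\in H$ is false. If $\varepsilon=0$, this is impossible, since the structures $\langle V_\alpha,\in,p_\alpha\rangle$ for $\alpha\in H$ form an elementary chain. If $\varepsilon>0$, pass to a true disjunct for as long as the sentence is an infinite disjunction. This takes finitely many steps, and each chosen disjunct is kept in the restriction to all sufficiently large $\alpha$. Then substitute witnesses for the leading block of second order quantifiers, if there is one. We arrive at a true $\Pi^1_\iota$-sentence, with $\iota<\eta$, whose restriction is false for all sufficiently large $\alpha\in H$. This contradicts $(*)$.

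The final claim follows, using Fact \ref{fact_basic} for $\Pi^1_0(\kappa)$.
\end{proof}

\section{Ideals generated by pre-operators}\label{section_generating}

\subsection{Operators and pre-operators}

We recall the setting of \cite{Hol} and \cite[Sections 7 and 8]{CH23}. Each operator $\O$ is given by \emph{local instances}, with $\O(J)^+=\bigcap_y\O^y(J)^+$.
\begin{itemize}
\item For $\I$ and for Feng's Ramsey operator $\R$, the parameter $y$ is a $\kappa$-list or a regressive function on $[\kappa]^{<\omega}$ respectively, and $X\in\O^y(J)^+$ if $X$ has a subset in $J^+$ that is homogeneous for $y$.
\item For Holy's operators $\mathfrak O\Psi\Omega$, the parameter $y$ is a subset of $\kappa$, and $X\in\O^y(J)^+$ if there are a transitive weak $\kappa$-model $M\ni y$ and an $M$-ultrafilter $U\ni X$ satisfying $\Psi(M,U)$ and $\Omega(U,J)$. Here $\Omega(U,J)$ implies $U\subseteq J^+$, and persists when $J$ shrinks.
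\end{itemize}
These operators send ideals to ideals (see \cite[Theorem 2.1]{Fen90} and \cite[Proposition 10.2]{Hol}). The operator $\O$ is \emph{ineffable} if $\O(J)\supseteq\I(J)$ for all $J$.

Suppose that $J$ comes with \emph{local versions} $J_\alpha$, which are ideals on the regular uncountable $\alpha<\kappa$. The \emph{pre-operator} $\O_0$ is defined by letting $X\in\O_0(J)^+$ if for every $y$ and every club $C$, there is a regular uncountable $\alpha\in X$ with
\[X\cap C\cap\alpha\in\O^{y\cap V_\alpha}(J_\alpha)^+.\]
Any such $\alpha$ is a limit point of $C$, so only almost all $J_\alpha$ matter. For Holy's operators, we require that $V_\kappa\subseteq M$ and close each $\O^y(J)^+$ under supersets, and likewise at inaccessible $\alpha<\kappa$. This changes neither $\O$ nor $\O_0$, since $V_\kappa$, $X$ and $X\cap C$ can be coded into $y$.

Let us say that a formula $\varphi$ over $V_\kappa$ \emph{uniformly defines} a relation with local versions if it defines the relation over $V_\kappa$, and $\varphi\res_\alpha$ defines its local version over $V_\alpha$ for almost all $\alpha$. When an ideal $I$ is given by a definition of $I^+$, its local versions are those that make this definition uniform. The local versions of $\O^\gamma(I)$ are the ideals $\O^{f^\kappa_\gamma(\alpha)}(I_\alpha)$.\footnote{These are the local versions used in \cite{CH23}, where they are described as representing the correspondingly defined ideals in generic ultrapowers. As there, the definition of $I$ is assumed to yield ideals locally as well.}

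The operator $\mathfrak O\Psi\Omega$ is \emph{simple} if, in terms of subsets of $V_\kappa$ that code $M$ and $U$, the statement $\Psi(M,U)$ is $\Delta^1_1$, and a $\Pi^1_\eta$-definition of $J^+$ with $\eta>0$ translates $\Omega(U,J)$ to a $\Pi^1_\eta$-statement. It is \emph{always simple} if, in addition, the translation is $\Delta^1_1$ for $\eta=0$. We understand this in the way it is used in the proof of \cite[Lemma 7.14]{CH23}: $\eta$ may be any ordinal below $\kappa^+$, and the translation adds no second order parameters and remains correct under restriction to almost all $\alpha$ (equivalently, in generic ultrapowers). Being a code is $\Delta^1_1$, so quantifying existentially over codes gives the only consequence of simplicity that we need:
\begin{itemize}
\item[$(\mathrm D_\eta)$] If a $\Pi^1_\eta$-formula uniformly defines $J^+$, then a $\Sigma^1_{\eta+1}$-formula $\sigma(X,y)$ with the same second order parameters uniformly defines the relation $X\in\O^y(J)^+$.
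\end{itemize}
Here and below, a first order clause is absorbed into a formula by attaching it to each first order matrix, an operation that commutes with restriction. Thus $(\mathrm D_\eta)$ holds for $\eta>0$ if $\O$ is simple, and for all $\eta$ if $\O$ is always simple. For $\I$ and $\R$, it holds for all $\eta$ by the definition of their local instances.

\subsection{The generating theorem}

Let $\overline{K\cup L}=\{X\cup Y\mid X\in K,\ Y\in L\}$. The following theorem extends results from \cite{Bau75}, \cite{Fen90} and \cite{Cod20}. By Fact \ref{fact_basic}, its hypotheses imply our standing assumption that $\kappa$ is inaccessible.

\begin{theorem}[{Cody and Holy \cite[Theorem 9.4]{CH23}}]\label{theorem_generating}
Let $\O$ be ineffable and let $\gamma,\xi<\kappa^+$. Let $I\supseteq\Pi^1_{<\xi}(\kappa)$ be an ideal such that $I^+$ is $\Pi^1_\xi$-definable over $V_\kappa$ and $\kappa\in\O^{\gamma+1}(I)^+$. Suppose that
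\begin{enumerate}
\item $\O$ is $\I$, $\R$ or always simple, or
\item $\O$ is simple, and $\xi>0$ or $\gamma\ge\omega$.
\end{enumerate}
Then
\[\O^{\gamma+1}(I)=\overline{\O_0(\O^\gamma(I))\cup\Pi^1_{\xi+2\gamma+1}(\kappa)}.\]
\end{theorem}

\begin{proof}
Let $J=\O^\gamma(I)$ and $\eta=\xi+2\gamma$. By Lemma \ref{lemma_reflection} and induction, $\Pi^1_{<\eta}(\kappa)\subseteq J$ and $\Pi^1_{\eta+1}(\kappa)\subseteq\O(J)$.

We first show that a $\Pi^1_\eta$-formula uniformly defines $J^+$. For this purpose, we may assume in case (2) that $\xi>0$, by adding a dummy quantifier, since $1+2\gamma=2\gamma$ for infinite $\gamma$. By recursion on $\delta\le\gamma$, we find $\Pi^1_{\xi+2\delta}$-formulas $\Theta_\delta(X)$, all with the same second order parameters, that uniformly define $\O^\delta(I)^+$, together with clubs $C_\delta$ that witness this. The formula $\Theta_0$ is given. To obtain $\Theta_{\delta+1}$, apply $(\mathrm D_{\xi+2\delta})$ to $\Theta_\delta$ and quantify over all parameters $y$. This works since $f^\kappa_{\delta+1}(\alpha)=f^\kappa_\delta(\alpha)+1$ for almost all $\alpha$, by Observation \ref{observation_hulls} and Lemma \ref{lemma_restriction}.

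If $\delta$ is a limit, let $\Theta_\delta$ be the conjunction of length $\xi+2\delta$ that has $\Theta_\varepsilon$ at index $\xi+2\varepsilon$ for $\varepsilon<\delta$, and trivially true formulas elsewhere. For almost all $\alpha$, there is a small embedding $j$ from $\alpha$ to $\kappa$ with $\xi$, $\delta$, $\Theta_\delta$ and $\langle C_\varepsilon\mid\varepsilon<\delta\rangle$ in its range. By Lemma \ref{lemma_restriction}, the nontrivial conjuncts of $\Theta_\delta\res_\alpha$ are the $\Theta_\varepsilon\res_\alpha$ for $\varepsilon\in\delta\cap\ran j$, and the corresponding values $f^\kappa_\varepsilon(\alpha)=j^{-1}(\varepsilon)$ are exactly the ordinals below the limit ordinal $f^\kappa_\delta(\alpha)$. For these $\varepsilon$, we have $C_\varepsilon\in\ran j$, so $C_\varepsilon$ is unbounded in $\alpha$ and $\alpha\in C_\varepsilon$. Hence $\Theta_\delta\res_\alpha$ defines $\O^{f^\kappa_\delta(\alpha)}(I_\alpha)^+$, as required.

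Now apply $(\mathrm D_\eta)$ to $\Theta_\gamma$, to obtain $\sigma(X,y)$ and a club $E$ that witnesses its uniformity.

Suppose that $S\in\O(J)$. Then for some $y$, the $\Pi^1_{\eta+1}$-sentence $\lnot\sigma(S,y)$ is true. Let $S_0$ be the set of elements of $S$ to which it reflects. By definition, $S\setminus S_0\in\Pi^1_{\eta+1}(\kappa)$. For $\alpha\in S_0\cap E$, no subset of $S\cap\alpha$ lies in $\O^{y\cap V_\alpha}(J_\alpha)^+$, so $y$ and $E$ witness that $S_0\in\O_0(J)$.

Since $\O(J)$ is an ideal, it remains to show that $\O_0(J)\subseteq\O(J)$. Let $S\in\O(J)^+$, and let $y$ and a club $C$ be given, where we may assume that $C\subseteq E$. As $\NS_\kappa\subseteq\I(J)\subseteq\O(J)$, we have $S\cap C\in\O(J)^+\subseteq\I(J)^+$. In particular, $\sigma(S\cap C,y)$ is true. Substituting witnesses gives a true $\Pi^1_\eta$-sentence, which reflects to some $\alpha\in S\cap C$ by Lemma \ref{lemma_reflection}. Then $S\cap C\cap\alpha\in\O^{y\cap V_\alpha}(J_\alpha)^+$. Thus $S\in\O_0(J)^+$.
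\end{proof}

\begin{thebibliography}{HLN19}

\bibitem[Bag19]{Bag19}
Joan Bagaria.
\newblock Derived topologies on ordinals and stationary reflection.
\newblock {\em Trans. Amer. Math. Soc.}, 371(3):1981--2002, 2019.

\bibitem[BC26]{BC26}
Joan Bagaria and Brent Cody.
\newblock Hypersquares.
\newblock Preprint, arXiv:2612.10098, 2026.

\bibitem[Bau75]{Bau75}
James~E. Baumgartner.
\newblock Ineffability properties of cardinals. {I}.
\newblock In {\em Infinite and finite sets}, Colloq. Math. Soc. J\'anos Bolyai, Vol. 10, pages 109--130, 1975.

\bibitem[Bau77]{Bau77}
James~E. Baumgartner.
\newblock Ineffability properties of cardinals. {II}.
\newblock In {\em Logic, foundations of mathematics and computability theory}, pages 87--106. Reidel, Dordrecht, 1977.

\bibitem[Cod20]{Cod20}
Brent Cody.
\newblock A refinement of the {R}amsey hierarchy via indescribability.
\newblock {\em J. Symb. Log.}, 85(2):773--808, 2020.

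\bibitem[Cod24]{Cod24}
Brent Cody.
\newblock Higher indescribability and derived topologies.
\newblock {\em J. Math. Log.}, 24(1):2350001, 2024.

\bibitem[CH23]{CH23}
Brent Cody and Peter Holy.
\newblock Ideal operators and higher indescribability.
\newblock {\em J. Symb. Log.}, 88(2):835--873, 2023.
\newblock Numbering as in arXiv:2105.01776.

\bibitem[DH06]{DH06}
Mirna D\v{z}amonja and Joel~David Hamkins.
\newblock Diamond (on the regulars) can fail at any strongly unfoldable cardinal.
\newblock {\em Ann. Pure Appl. Logic}, 144:83--95, 2006.
\newblock Numbering as in arXiv:math/0409304.

\bibitem[Fen90]{Fen90}
Qi~Feng.
\newblock A hierarchy of {R}amsey cardinals.
\newblock {\em Ann. Pure Appl. Logic}, 49(3):257--277, 1990.

\bibitem[Fer26]{Fer26}
Gabriel Fernandes.
\newblock The consistency strength of the failure of amenable $C$-sequences.
\newblock Preprint, arXiv:2610.09086, 2026.

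\bibitem[Hol]{Hol}
Peter Holy.
\newblock Ramsey-like operators.
\newblock {\em Fund. Math.} Numbering as cited in \cite{CH23}.

\bibitem[HLN19]{HLN19}
Peter Holy, Philipp L\"ucke, and Ana Njegomir.
\newblock Small embedding characterizations for large cardinals.
\newblock {\em Ann. Pure Appl. Logic}, 170(2):251--271, 2019.

\end{thebibliography}

\end{document}
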